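\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\allowdisplaybreaks

\title{The $(n,1)$-Reduced DKP Hierarchy,\\ Three Commutators and $W$ Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van de Leur showed that a tau function of the $(n,1)$-reduced DKP hierarchy which solves the string
equation is annihilated by a family of operators $W_{pq}$ from the $W$-algebra of type $D_{n+1}$.
We give a short proof. On the tensor square of the Fock space, $W_{pq}\otimes1$ is an iterated
commutator of the string operator and the operators that define the hierarchy. This identity follows
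directly from the Clifford relations, and it includes the constant terms of the constraints.
No wave function, Lax operator or Grassmannian is needed.
\end{abstract}

\section{Introduction}

Fukuma, Kawai and Nakayama~\cite{FKN}, and Adler and van Moerbeke~\cite{AvM}, proved that for the
reduced KP hierarchies the string equation implies the $W$ constraints; see also Goeree~\cite{Go} for
the case of $W_3$. Van de Leur extended this to the reduced BKP hierarchies in~\cite{vdLB} and to
type~$D$ in~\cite{vdL}. In type $D$ one works with the $(n,1)$-reduced DKP hierarchy, which has the
total descendent potential of the $D_{n+1}$ singularity among its solutions~\cite{CM,FGM,GM}.
The main theorem of~\cite{vdL} (Theorem~4.3 there, or Theorem~4.4 in generating form) states that a
solution $\tau$ with $L_{-1}\tau=0$ is annihilated by certain explicit operators $W_{pq}$.
These include the Virasoro constraints, derived earlier by Wu~\cite{Wu}. They are the constraints of
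Bakalov and Milanov~\cite{BM} that come from the generators quadratic in the fermions.

In this paper we deduce that theorem from one operator identity. The hierarchy has the form
$\Omega_p(\tau\otimes\tau)=0$, $p\ge0$, and we show that
\begin{gather}\label{intro}
(p+1)\,W_{pq}\otimes1=\big[\mathcal L,\big[\Omega_0,(\ad\mathcal L)^q\,\Omega_{p+1}\big]\big],
\qquad \mathcal L=L_{-1}\otimes1 .
\end{gather}
Every operator on the right annihilates $\tau\otimes\tau$ by hypothesis, so $W_{pq}\tau=0$.
This simplifies the known arguments in three ways: (1)~the bilinear equations are never translated
into another language, whether pseudo-differential operators as in~\cite{AvM,vdLB,vdL,Wu} or a
Grassmannian as in~\cite{FKN}; (2)~one never divides by $\tau$, and need not know that $\tau$ lies in a
group orbit; (3)~no unknown constants arise that have to be determined afterwards.

Several ingredients are taken from earlier work. The bilinear expressions
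$(\ad\mathcal L)^q\Omega_p$ occur, in residue form, in~\cite[Section~4.2]{vdL}, where their vanishing on
tau functions is obtained from the Orlov--Schulman operator. Commutators are used to fix the constants
in~\cite{FKN,vdL}. Our definition of $W_{pq}$ is the product formula for twisted fields of~\cite{BM}, which
is also used in~\cite[Sections~4.4 and~5]{vdL}. The commutator with $\Omega_0$ reflects the familiar
fact that two copies of a neutral fermion can be rotated into each other, cf.~\cite{Wa}, and Cheng and
Milanov~\cite[Theorem~1]{CM} computed with products of the $\Omega_p$ to find the Kac--Wakimoto Casimir
operator. What we add is the identity~\eqref{intro}, which to our knowledge is new.

\section{The $(n,1)$-reduced DKP hierarchy}

This section only fixes the setting, which is that of~\cite[Section~2]{vdL}. The ground field $K$ is either
$\mathbb C$, with $\hbar^{1/2}$ a nonzero number, or $\mathbb C((\hbar^{1/2}))$. We write
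$(x)_k=x(x+1)\cdots(x+k-1)$, and $\Res_z$ for the coefficient of $z^{-1}$. Tensor products of operators
carry no signs.

\subsection{Twisted fermions and the principal reduction}

Fix $n\ge1$ and put $n_1=n$, $n_2=1$. Consider the Clifford algebra with generators $\phi^a_r$, where
$a=1,2$ and $r\in\frac1{2n_a}\mathbb Z$, and relations
\begin{gather}\label{cliff}
\big\{\phi^a_{-r},\bar\phi^b_{r'}\big\}=\delta_{ab}\delta_{rr'},
\qquad\text{where}\quad \bar\phi^a_r=(-1)^{2n_ar}\phi^a_r .
\end{gather}
Its spin module $V=V_0\oplus V_1$ is generated by an even vector $|0\rangle$, which is killed by
$\phi^1_0+i\phi^2_0$ and by all $\phi^a_r$ with $r>0$. Each vector of $V$ is killed by $\phi^a_r$ for
$r\gg0$. Set
\begin{gather*}
\phi^a(z)=\sum_r\phi^a_rz^{-r-\frac12},\qquad
\bar\phi^a(z)=\sum_r\bar\phi^a_rz^{-r-\frac12}=(-1)^{n_a}\phi^a\big(e^{2\pi in_a}z\big).
\end{gather*}
Normal ordering subtracts the vacuum expectation value:
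\begin{gather}\label{wick}
\phi^a(y)\bar\phi^a(z)=\no{\phi^a(y)\bar\phi^a(z)}
+(yz)^{-\frac12}\bigg(\frac12+\sum_{j\ge1}(z/y)^{\frac j{2n_a}}\bigg).
\end{gather}
The $(n,1)$-reduced DKP hierarchy~\cite[(2.1)]{vdL} is the system
\begin{gather}\label{DKP}
\Omega_p(\tau\otimes\tau)=0\quad\text{for all } p\ge0,\qquad\text{where}\quad
\Omega_p=\Res_z z^p\sum_{a=1}^2\phi^a(z)\otimes\bar\phi^a(z).
\end{gather}

\subsection{Bosonization and tau functions}\label{boson}

Let $J_1=\{1,\dots,n\}$ and $J_2=\{n+1\}$. Put $m_j=\frac{2j-1}{2n}$ for $j\in J_1$, and
$m_{n+1}=\frac12$. The boson--fermion correspondence~\cite{tKvdL}, normalized as in~\cite{vdL},
identifies $V_0\oplus V_1$ with $F=K[q]\oplus\theta K[q]$. Here $q=(q^j_k)_{1\le j\le n+1,\,k\ge0}$ and
$\theta$ is a Grassmann variable. The fields become
\begin{gather}\label{bos}
\phi^a(z)=Q_az^{-\frac12}e^{\xi^a_+(z)}e^{\xi^a_-(z)},\qquad
\bar\phi^a(z)=Q_az^{-\frac12}e^{-\xi^a_+(z)}e^{-\xi^a_-(z)},
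\end{gather}
where $Q_1=(\theta+\partial_\theta)/\sqrt2$, $Q_2=i(\theta-\partial_\theta)/\sqrt2$ and
\begin{gather*}
\xi^a_+(z)=\frac{\hbar^{-\frac12}}{\sqrt{n_a}}\sum_{j\in J_a,\,k\ge0}\frac{q^j_k\,z^{m_j+k}}{(m_j)_{k+1}},
\qquad
\xi^a_-(z)=-\frac{\hbar^{\frac12}}{\sqrt{n_a}}\sum_{j\in J_a,\,k\ge0}(m_j)_k\,z^{-m_j-k}
\frac{\partial}{\partial q^j_k}.
\end{gather*}

To allow for the dilaton shift, we let $\tau$ be a formal power series about any point $s=(s^j_k)$ with
finitely many nonzero coordinates. Put $t^j_k=q^j_k-s^j_k$ and grade $F$ by $\deg t^j_k=m_j+k$,
$\deg\theta=0$. Tau functions are taken in the completion
\begin{gather*}
\widehat F=K[[t]]\oplus\theta K[[t]]\supset F .
\end{gather*}
Call an operator on $F$, or on $F\otimes F$, \emph{admissible} if it is a finite sum of homogeneous
operators. The admissible operators form an algebra, and this algebra acts on the corresponding
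completion. By~\eqref{bos}, the multiplication operators $q^j_k$ enter $\Omega_p$ only through
$q^j_k\otimes1-1\otimes q^j_k=t^j_k\otimes1-1\otimes t^j_k$. Hence $\Omega_p$ is homogeneous of degree
$-p$ for every $s$, and~\eqref{DKP} makes sense for $\tau\in\widehat F$.

\section{The string equation and $W$ constraints}

\subsection{The string operator}

The string operator, in its fermionic and its bosonic form (see~\cite{tKvdL}
and~\cite[Section~4.1]{vdL}), is
\begin{gather*}
L_{-1}=\sum_{a,r}\frac r2\,\no{\phi^a_{-r}\bar\phi^a_{r-1}}
=\frac1{2\hbar}\big(q_0^{n+1}\big)^2+\frac1{2\hbar}\sum_{j=1}^nq^j_0q_0^{n+1-j}
+\sum_{j,k}q^j_{k+1}\frac{\partial}{\partial q^j_k}.
\end{gather*}
The second form shows that it is admissible. The string equation is
\begin{gather}\label{string}
L_{-1}\tau=0 .
\end{gather}
The dilaton shift is the case where $s^1_1=-1$ and all other $s^j_k$ vanish. Written in the variables $t$,
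the operator $L_{-1}$ then acquires the usual term $-\partial/\partial t^1_0$.

The first form, together with $[uv,w]=u\{v,w\}-\{u,w\}v$, gives
$[L_{-1},\phi^a_r]=(\frac12-r)\phi^a_{r-1}$. The same holds for $\bar\phi^a_r$, since the sign
in~\eqref{cliff} is unchanged under $r\mapsto r-1$. Thus
\begin{gather}\label{transl}
[L_{-1},\phi^a(z)]=\partial_z\phi^a(z),\qquad [L_{-1},\bar\phi^a(z)]=\partial_z\bar\phi^a(z).
\end{gather}

\subsection{The $W$ operators}

As in~\cite{vdL}, let $X(y,z)=\sum_a\no{\phi^a(y)\bar\phi^a(z)}$. For $v\in V$ the exponents of both $y$ and
$z$ in $X(y,z)v$ are bounded below, so we may differentiate and then put $y=z$. For $p,q\ge0$ let
\begin{gather}\label{Xpq}
X_{pq}=\Res_zz^p\,\partial_y^qX(y,z)\big|_{y=z}
=\sum_{a,r}\big(r+\tfrac12-q\big)_q\,\no{\phi^a_{-r}\bar\phi^a_{r+p-q}} .
\end{gather}
Multiplied by $y-z$, the scalar series in~\eqref{wick} telescopes to $\frac12g_a(y/z)$, where
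\begin{gather*}
g_a(x)=\sum_{j=1-n_a}^{n_a}\Big(x^{\frac j{2n_a}}+x^{-\frac j{2n_a}}\Big).
\end{gather*}
So, with $g=g_1+g_2$,
\begin{gather}\label{Y}
Y(y,z):=(y-z)\sum_{a=1}^2\phi^a(y)\bar\phi^a(z)=(y-z)X(y,z)+\tfrac12\,g(y/z),
\end{gather}
and the derivatives of $Y$ can be restricted to $y=z$ as well. Define
\begin{gather*}
W_q(z)=\frac1{q+1}\,\partial_y^{q+1}Y(y,z)\big|_{y=z},\qquad W_{pq}=\Res_zz^p\,W_q(z).
\end{gather*}
Differentiating the right-hand side of~\eqref{Y} gives
\begin{gather}\label{WX}
W_{pq}=X_{pq}+\frac{\delta_{pq}}{2q+2}\,c_{q+1},\qquad\text{where}\quad c_k=g^{(k)}(1).
\end{gather}

\subsection{Three commutators}

\begin{Proposition}\label{main}
Let $\mathcal L=L_{-1}\otimes1$. For all $p,q\ge0$ one has, as operators on $V\otimes V$,
\begin{gather}\label{identity}
\big[\mathcal L,\big[\Omega_0,(\ad\mathcal L)^q\,\Omega_{p+1}\big]\big]=(p+1)\,W_{pq}\otimes1 .
\end{gather}
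\end{Proposition}

\begin{proof}
Each sum over modes below has only finitely many nonzero terms on a given vector, so commutators can
be taken term by term.

First, by~\eqref{transl}, $\ad\mathcal L$ differentiates the field in the first tensor factor:
\begin{gather}\label{first}
(\ad\mathcal L)^q\,\Omega_p=\Res_zz^p\sum_a\partial_z^q\phi^a(z)\otimes\bar\phi^a(z)
=\sum_{a,r}\big(r+\tfrac12-q\big)_q\,\phi^a_{-r}\otimes\bar\phi^a_{r+p-q}.
\end{gather}

Second, $\Omega_0=\sum_{a,r}\phi^a_{-r}\otimes\bar\phi^a_r$ is a sum over dual bases, by~\eqref{cliff}.
Hence, for any two fermionic modes $u$ and $v$,
\begin{gather}\label{rotate}
[\Omega_0,u\otimes v]
=\sum_{a,r}\Big(\{\phi^a_{-r},u\}\otimes\bar\phi^a_rv-u\phi^a_{-r}\otimes\{\bar\phi^a_r,v\}\Big)
=1\otimes uv-uv\otimes1 .
\end{gather}
The right-hand side does not change when a scalar is added to $uv$, so we may replace $uv$ by $\no{uv}$.
Apply this to each term of~\eqref{first}, and compare with~\eqref{Xpq} and~\eqref{WX}:
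\begin{gather}\label{second}
\big[\Omega_0,(\ad\mathcal L)^q\,\Omega_p\big]=1\otimes X_{pq}-X_{pq}\otimes1
=1\otimes W_{pq}-W_{pq}\otimes1 .
\end{gather}

Third, $\partial_y+\partial_z$ commutes with multiplication by $y-z$. So~\eqref{transl} and the definition
of $Y$ give $[L_{-1},Y(y,z)]=(\partial_y+\partial_z)Y(y,z)$. By the chain rule
$[L_{-1},W_q(z)]=\partial_zW_q(z)$, and therefore
\begin{gather}\label{third}
[L_{-1},W_{p+1,q}]=\Res_zz^{p+1}\partial_zW_q(z)=-(p+1)\,W_{pq}.
\end{gather}

Now replace $p$ by $p+1$ in~\eqref{second} and take the commutator with $\mathcal L$. The term
$1\otimes W_{p+1,q}$ commutes with $\mathcal L$, and~\eqref{third} gives~\eqref{identity}.
\end{proof}

\subsection{$W$ constraints}

The main theorem of~\cite{vdL} now follows.

\begin{Theorem}\label{T1}
Let $\tau\in\widehat F$ solve the $(n,1)$-reduced DKP hierarchy~\eqref{DKP} and the string
equation~\eqref{string}. Then
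\begin{gather*}
\Big(X_{pq}+\frac{\delta_{pq}}{2q+2}\,c_{q+1}\Big)\tau=0\qquad\text{for all}\quad p,q\ge0,
\end{gather*}
where
\begin{gather}\label{const}
c_{q+1}=\sum_{a=1}^2\sum_{j=1-n_a}^{n_a}
\bigg(\Big(\frac j{2n_a}-q\Big)_{q+1}+\Big({-}\frac j{2n_a}-q\Big)_{q+1}\bigg).
\end{gather}
This applies both to even solutions $\tau=\tau_0$ and to odd solutions $\tau=\theta\tau_1$, where
$\tau_0,\tau_1\in K[[t]]$.
\end{Theorem}

\begin{proof}
The operators $\mathcal L$, $\Omega_0$ and $\Omega_{p+1}$ are admissible. By~\eqref{identity} so is
$W_{pq}$, and~\eqref{identity} holds on the completion of $F\otimes F$. The three operators annihilate
$\tau\otimes\tau$, hence $W_{pq}\tau\otimes\tau=0$, and so $W_{pq}\tau=0$. This is the assertion,
by~\eqref{WX} and because the right-hand side of~\eqref{const} is $g^{(q+1)}(1)$.
\end{proof}

To collect the constraints in one series, put
$\Gamma^a(y,z)=e^{\xi^a_+(y)-\xi^a_+(z)}e^{\xi^a_-(y)-\xi^a_-(z)}$. Reordering the exponentials
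in~\eqref{bos} shows that $\phi^a(y)\bar\phi^a(z)$ is $\Gamma^a(y,z)$ times a scalar series. Since
$\Gamma^a(y,z)$ has vacuum expectation value $1$, this is the scalar series of~\eqref{wick}. Hence
$2Y(y,z)=\sum_ag_a(y/z)\Gamma^a(y,z)$, and Taylor's formula gives
\begin{gather*}
\sum_{a=1}^2g_a\Big(1+\frac wz\Big)\Gamma^a(z+w,z)=c_0+2\sum_{q\ge0}\frac{w^{q+1}}{q!}\,W_q(z).
\end{gather*}
Multiply by $\sum_{p\ge0}z^pu^{-p-1}$ and take the residue. The constant $c_0$ drops out, and
Theorem~\ref{T1} takes the following form, which is~\cite[Theorem~4.4]{vdL}.

\begin{Theorem}\label{T2}
For $\tau$ as in Theorem~{\rm\ref{T1}}, and with all series expanded in the region $|u|>|z|>|w|$,
\begin{gather*}
\Res_z\frac1{u-z}\sum_{a=1}^2\sum_{j=1-n_a}^{n_a}
\bigg(\Big(1+\frac wz\Big)^{\frac j{2n_a}}+\Big(1+\frac wz\Big)^{-\frac j{2n_a}}\bigg)
\Gamma^a(z+w,z)\,\tau=0 .
\end{gather*}
\end{Theorem}

Inserting $\xi^a_\pm(z+w)-\xi^a_\pm(z)=\sum_{r\ge1}\frac{w^r}{r!}\partial_z^r\xi^a_\pm(z)$ in
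$\Gamma^a(z+w,z)$ gives~\cite[Corollary~4.5]{vdL}.

\section{A comparison with the results of van de Leur~\cite{vdL}}

The theorem in~\cite{vdL} concerns a pair $\mathfrak T_0=\tau_0$, $\mathfrak T_1=\theta\tau_1$ with
\begin{gather}\label{pair}
\Omega_p(\mathfrak T_a\otimes\mathfrak T_b)=\delta_{a+b,1}\delta_{p0}\,\mathfrak T_b\otimes\mathfrak T_a,
\qquad p\ge0,\quad a,b=0,1,
\end{gather}
and it is derived from the string equation for both members~\cite[Section~4.2]{vdL}. For $a=b$
equation~\eqref{pair} is~\eqref{DKP}. So Theorem~\ref{T1}, applied to each $\mathfrak T_a$ separately, gives
all the constraints of~\cite[Theorem~4.3]{vdL}, for both values of $a$, without using the equations with
$a\ne b$. We add three remarks on the formulation. None of them is needed for the proof.

\begin{Remark}
The formula for $c_q$ displayed in~\cite[Theorem~4.3]{vdL} has $(\pm\frac j{2n_a}-q)_q$ where~\eqref{const}
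gives $(\pm\frac j{2n_a}-q+1)_q$. This is a misprint there. Formula~\eqref{const} agrees with the value of
$c_{q+1}$ computed just before that theorem and with~\cite[Theorem~4.4]{vdL}. It also gives
$c_2/8=\frac{n+1}{16n}+\frac{n^2-1}{24n}$, the constant term of the Virasoro operator $L_0=\frac12W_{11}$.
\end{Remark}

\begin{Remark}
Since $W_{01}=2L_{-1}$, the string equation is itself one of the constraints, so it is a necessary
hypothesis on each tau function. In~\cite[Section~4.1]{vdL} it is transferred from $\tau_0$ to $\tau_1$ by
means of $\theta+\partial_\theta$. This is correct for the odd companion
$(\theta+\partial_\theta)\tau_0=\theta\tau_0$, which inherits all constraints from $\tau_0$ because the
$\Gamma^a(y,z)$ do not involve $\theta$. It is not correct for a companion satisfying~\eqref{pair} with
$a\ne b$. Indeed, \eqref{transl} gives $[L_{-1}\otimes1+1\otimes L_{-1},\Omega_1]=-\Omega_0$, so these
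equations and the two string equations together force $\mathfrak T_1\otimes\mathfrak T_0=0$. It
therefore matters that Theorem~\ref{T1} assumes only~\eqref{DKP}.
\end{Remark}

\begin{Remark}
For $s=0$ the operator $W_{11}$ acts in degree $d$ as the positive number $2d+c_2/4$, so
Theorem~\ref{T1} forces $\tau=0$. In particular there is no nonzero polynomial solution, which is why we
allowed a general centre $s$ in Section~\ref{boson}. With the dilaton shift, the total descendent
potential, in suitably scaled variables, is a nonzero solution~\cite{AM,CM}.
\end{Remark}

\section{A comparison with the Grassmannian approach}

The shortest earlier argument for constraints of this kind that we know is the one of Fukuma, Kawai and
Nakayama~\cite{FKN} in type~$A$; see also~\cite[Section~2.4]{FIM}. One attaches a point of the Sato
Grassmannian to $\tau$ and shows that this subspace is stable under two operators, one for the reduction
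and one for the string equation. It is then stable under their products. Passing back to the Fock space,
$\tau$ is an eigenvector of the corresponding fermionic bilinears, and it remains to find the eigenvalues.
In type~$D$ the two stability conditions appear in~\cite[Section~6]{vdL} and in~\cite{CM}, and one can
continue in the same way.

That route rests on the correspondence between solutions of the bilinear equations and maximal isotropic
subspaces, and on its compatibility with the action of the bilinears. For power series it is set up
in~\cite{CM} through wave functions, assuming $\tau(0)\ne0$. In the proof above, the single
line~\eqref{rotate} takes the place of this correspondence in both directions.

With the dilaton shift one can also identify $\tau$ with the total descendent potential, by the uniqueness
theorem of Alexandrov and Milanov~\cite[Theorem~1.1]{AM}, and then apply the main theorem of~\cite{BM}.
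This uses much deeper results. In return it also gives the constraints from the remaining generator
$\pi^{n+1}$ of the $W$-algebra, which are not part of the theorem of~\cite{vdL} and are not treated here.

\end{document}
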